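\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\far}{\mathrm{far}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\tP}{\widetilde P}
\newcommand{\dN}{\mathsf N}
\newcommand{\dE}{\mathsf E}
\newcommand{\dS}{\mathsf S}
\newcommand{\dW}{\mathsf W}

\title{The $L_1$ Geodesic Diameter and Center in Linear Time\\
for Any Fixed Number of Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bae, Korman, Okamoto, and Wang gave linear-time algorithms for the $L_1$
geodesic diameter and center of a simple polygon. We extend their bound to
polygons with any fixed number of holes. For $n$ vertices and $h$ holes, we
compute the diameter in $O(nh+h^3\log^2h)$ time and a center in
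$O(nh^3\log h)$ expected time. This improves the previous bounds,
$O(n^2+h^4)$ and $O((n^4+n^2h^4)\alpha(n))$, for every $h$. We also show that
near-linear time for the diameter with unrestricted $h$ would give near-linear
time for 3SUM and for triangle detection.
\end{abstract}

\section{Introduction}

Let $P$ be a polygonal domain with $n$ vertices and $h$ holes, and let $d(p,q)$
be the least $L_1$ length of a path from $p$ to $q$ in $P$. Write
$\far(p)=\max_{q\in P}d(p,q)$, and call a point attaining this maximum a
\emph{farthest neighbor} of $p$. The largest value of $\far$ is the
\emph{diameter} of $P$. Its smallest value is the \emph{radius} $\rad(P)$, and
a point attaining the radius is a \emph{center}.

For Euclidean lengths, both problems are settled in simple polygons.
Hershberger and Suri~\cite{HSu} found the diameter in linear time, and Ahn et
al.~\cite{Ahn} did the same for the center. Holes make the problems much
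harder, because farthest neighbors can then lie in the interior. Bae, Korman,
and Okamoto~\cite{BKO} gave an $O(n^{7.73})$-time algorithm for the diameter,
and Wang~\cite{W16} gave an $O(n^{11}\log n)$-time algorithm for the center.
See~\cite{W26} for recent progress.

For $L_1$ lengths, Schuierer~\cite{Sch} obtained linear time in simple
rectilinear polygons. Bae, Korman, Okamoto, and Wang~\cite{BKOW} extended this
to all simple polygons. Their proof rests on the geodesic convexity of balls
and on a Helly-type theorem, and they observed that both fail when there is a
hole. Later, together with Mitchell and Polishchuk~\cite{BKMOPW}, they treated
polygonal domains in $O(n^2+h^4)$ time for the diameter and
$O((n^4+n^2h^4)\alpha(n))$ time for a center, where $\alpha$ is the inverse
Ackermann function. To our knowledge these are still the best bounds. A single
hole thus raises the known running times from linear to quadratic and quartic.

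We show that this jump is unnecessary. Table~\ref{tab} lists our results. The
center algorithm is randomized, and its output is always correct.

\begin{table}[h]
\centering
\caption{Running times under the $L_1$ geodesic distance. A star marks
expected time.}\label{tab}
\begin{tabular}{lllll}
\hline
Holes & \multicolumn{2}{l}{Diameter} & \multicolumn{2}{l}{Center}\\
\hline\hline
$h=0$ & $O(n)$ & \cite{BKOW} & $O(n)$ & \cite{BKOW}\\
\hline
$h=O(1)$ & $O(n^2)$ & \cite{BKMOPW} & $O(n^4\alpha(n))$ & \cite{BKMOPW}\\
 & $O(n)$ & Thm.~\ref{thm:diam} & $O(n)^*$ & Thm.~\ref{thm:center}\\
\hline
any $h$ & $O(n^2+h^4)$ & \cite{BKMOPW} & $O((n^4+n^2h^4)\alpha(n))$ & \cite{BKMOPW}\\
 & $O(nh+h^3\log^2h)$ & Thm.~\ref{thm:diam} & $O(nh^3\log h)^*$ & Thm.~\ref{thm:center}\\
\hline
\end{tabular}
\end{table}

From~\cite{BKMOPW} we take the idea of cutting $P$ into cells so that shortest
paths can be routed through cell corners. We add three ingredients. First,
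$O(h^2)$ cells suffice, and along their boundaries the distance is governed by
three functions with monotone differences. Second, for an average rectangular
cell only $O(h)$ rectangles need to be searched for interior farthest neighbors
(Theorem~\ref{thm:list}). Third, the regions that two boundary chains forbid to
a center have boundaries that cross only linearly often. We also use the
coordinatization of polygons by two trees, known in the rectilinear
case~\cite{BCE}, and a three-color argument in the spirit of Voronoi diagrams
on planar graphs~\cite{GKMSW}.

\section{Preliminaries}

We work on the real RAM and assume $h\ge1$. In running times, read $h$ as $2$
if $h=1$. As in~\cite{BKMOPW}, no two vertices share a coordinate. A symbolic
shear enforces this. It can be set to zero once the functions of
Section~\ref{sec:center} have been listed, since the properties used from there
on persist in the limit. We write $|pq|$ for the planar $L_1$ distance.
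Rectangles in $P$ are axis-parallel.

A \emph{chord} is a component of the intersection of $P$ with a horizontal or
vertical line. Collapsing every horizontal chord to a point gives a metric
graph $\Gamma_y$. It has a node of degree at most three for each vertex of $P$,
and an edge for each trapezoid of the horizontal decomposition, whose height is
the length of the edge. It has $h$ independent cycles. Vertical chords give
$\Gamma_x$ in the same way. Both graphs can be built in
$O(n+h\log^{1+\varepsilon}h)$ time~\cite{BC}.

In the universal cover $\tP$, the same construction gives trees $T_x$ and $T_y$
that cover $\Gamma_x$ and $\Gamma_y$. Let $d_x$ and $d_y$ be their metrics. The
Euclidean shortest path between two points of $\tP$ meets each chord in a
connected set, so it runs monotonically along a geodesic of each tree. This
gives the following; compare~\cite{BCE,HSn}.

\begin{fact}\label{fact:trees}
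The $L_1$ geodesic distance in $\tP$ is $d_x+d_y$, and $d(p,q)$ is its minimum
over the lifts of $p$ and $q$.
\end{fact}

In particular, a point $p\in\tP$ has a \emph{gate} on each axis-parallel
segment $e$: a point of $e$ through which $p$ has a shortest path to every
point of $e$. Also, the preimage of a subtree of $T_x$ or $T_y$ is
\emph{convex}, meaning that it contains the Euclidean shortest path between any
two of its points.

\begin{fact}[\cite{BKOW}]\label{fact:simple}
In a simple polygon, every point has a vertex as a farthest neighbor, and a
diametral pair can be found in linear time.
\end{fact}

\begin{fact}[\cite{CIW}]\label{fact:oracle}
After $O(n+h^{2+\varepsilon})$ preprocessing, $d(p,q)$ can be evaluated in
$O(\log n)$ time for any $p,q\in P$.
\end{fact}

A chord \emph{separates} two points if every path between them meets it.

\begin{lemma}\label{lem:four}
In $\tP$ or in a simple polygon, consider chords $e,e'$ and four points
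$z_{\pm\pm}$. Suppose $e$ separates every two of them that differ in the first
sign, and $e'$ separates every two that differ in the second sign. Then $e$
meets $e'$.
\end{lemma}
\begin{proof}
Otherwise, let $C$ be the component of the complement of $e$ that contains
$e'$, and define $C'$ symmetrically. The complement of $C$ is connected,
contains $e$, and avoids $e'$. Hence $C\cup C'$ is the whole space. But the
points $z_{\pm\pm}$ in $C$ agree in the first sign, and those in $C'$ agree in
the second. So one of the four lies in neither.
\end{proof}

A point $t$ is \emph{remote} from a rectangle $R\subseteq P$ if
$d(t,p)=\min_a(d(t,a)+|ap|)$ for all $p\in R$, where $a$ ranges over the
corners of $R$. Equivalently, $d(t,\cdot)$ is concave with slopes $\pm1$ on
every axis-parallel segment in $R$.

\begin{lemma}\label{lem:alt}
Let $t,t'$ be remote from a rectangle $R$ with corners $a_1,\dots,a_4$ in
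cyclic order, and let $\Delta=d(t,\cdot)-d(t',\cdot)$. There is no $\theta$
with $\Delta(a_1),\Delta(a_3)<\theta<\Delta(a_2),\Delta(a_4)$.
\end{lemma}
\begin{proof}
Every corner $a$ has a shortest path to $t$ that avoids the interior of $R$.
Indeed, among the corners $b$ with $d(t,a)=d(t,b)+|ba|$, take one nearest to
$t$. If a shortest path from $t$ to $b$ entered the interior, remoteness would
give a nearer such corner. The same holds for $t'$.

Now $\Delta$ does not increase along a shortest path toward $t$, and does not
decrease along one toward $t'$. If $\theta$ existed, the paths
$a_1\to t\to a_3$ and $a_2\to t'\to a_4$ would be disjoint. Adding the
diagonals of $R$ would give two closed curves that cross exactly once.
\end{proof}

\section{The Structure of $L_1$ Geodesic Distances}

In this section we confine a center to a part of $P$ called the core, divide
$P$ into cells, and locate farthest neighbors.

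\subsection{The core}

Let $K^0_y$ be what remains of $\Gamma_y$ after repeatedly deleting leaves. A
horizontal \emph{pocket} $Q$ is the preimage of a component of $\Gamma_y-w$
that is disjoint from $K_y^0$, where $w$ is a node. The part of the chord $w$
that bounds $Q$ is its \emph{mouth}. Define $K^0_x$ and vertical pockets
likewise.

For $t$ in the closure $\overline Q$, let $\delta_t$ be its distance to the
mouth and $x_t$ the abscissa of its gate. There are a number $\rho(Q)$ and a
point $z_Q$ of the mouth such that
\[
\max_{t\in\overline Q}\,(\delta_t+|x_t-x|)=\rho(Q)+|x(z_Q)-x|
\qquad\text{for all }x\in\mathbb R .
\]
For $z\notin Q$, this expression at $x=x(z)$ is a lower bound on
$\max_{t\in\overline Q}d(t,z)$, and it is exact on the mouth. Hence $\rho$ is
monotone under inclusion, and a pocket with $\rho(Q)>\rad(P)$ contains every
center. Seen from the rest of a larger pocket, $Q$ acts as the single point
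$z_Q$ with additive weight $\rho(Q)$. So all values $\rho(Q)$ are found
bottom-up in $O(n)$ time.

We mark three vertices. To find the first, enter the maximal horizontal pocket
with the largest $\rho$, and keep descending into the child pocket with the
largest $\rho$ until a leaf is reached. The second is found in the same way
from the vertical pockets. The third, $q_0$, maximizes the sum $\zeta^0$ of the
distances to $K^0_x$ in $\Gamma_x$ and to $K^0_y$ in $\Gamma_y$. A vertex
attains this maximum because $\zeta^0$ is convex along segments.

Let $K_x$ and $K_y$ consist of $K^0_x$ and $K_y^0$ together with the paths to
the three marks. Let $\zeta_x(p)$ and $\zeta_y(p)$ be the distances from $p$ to
them in the two graphs, and put $\zeta=\zeta_x+\zeta_y$. The \emph{core} is the
set where $\zeta=0$.

\begin{lemma}\label{lem:core}
The core contains a center.
\end{lemma}
\begin{proof}
Let $r=\rad(P)$. We make three observations.

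(i) \emph{A pocket $Q$ without marks has $\rho(Q)\le r$.} It lies in a pocket
$Q_1$ that was passed over for a disjoint pocket $Q_2$, so
$\rho(Q)\le\rho(Q_1)\le\rho(Q_2)$. The pockets $Q_1$ and $Q_2$ cannot both
contain every center.

(ii) \emph{Every point $t$ has $\zeta(t)\le r$.} In the two graphs together, a
path from $t$ to $q_0$ spends length at least $\zeta(t)$ to reach $K_x$ and
$K_y$. It must then raise $\zeta^0$ from $\zeta^0(t)-\zeta(t)$ to
$\zeta^0(q_0)\ge\zeta^0(t)$. Thus $2\zeta(t)\le d(t,q_0)\le2r$.

(iii) \emph{If a center $c$ lies in a pocket $Q$ without marks, then the mouth
contains a center.} Let $g$ be the gate of $c$. Let $c'$ be the point nearest
to $g$ among the points $z$ of the mouth with $\rho(Q)+|zz_Q|\le r$. It exists
by (i), and it is within $r$ of all of $Q$. Since $g$ is within $r+d(c,g)$ of
all of $Q$, we have $|gc'|\le d(c,g)$. Points outside $Q$ are within $r-d(c,g)$
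of $g$. So $c'$ is a center.

By (iii), some center $c$ has $\zeta_y(c)=0$. Suppose $\zeta_x(c)>0$, and apply
(iii) to the vertical pocket $Q\ni c$ that hangs from $K_x$. As $Q$ contains no
hole and no mark, it contains no chord of $K_y$. So the horizontal chord
through $c$ reaches the mouth, necessarily at $g$, and $\zeta(g)=0$. We are
done if $c'=g$. Otherwise let $t\in\overline Q$ be farthest from $g$. Then
$d(t,g)=r+|c'g|$ and $d(t,c')=r$, so a shortest path from $t$ to $g$ passes
through $c'$. If $\zeta_y(c')>0$, it follows that $\zeta(t)=r+\zeta_y(c')$,
contrary to (ii). Hence $c'$ is in the core.
\end{proof}

\subsection{Rows, columns, and cells}

We select $O(h)$ horizontal chords as \emph{doors}. We start with the chords
through the marks and the nodes of $K_y$ whose degree in $K_y$ is not two. A
\emph{row} is a component of $P$ minus the horizontal doors. It retracts onto a
path of $K_y$ between two doors, or onto a single door if it is a pocket. This
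closed path or point is its \emph{spine}. Vertical doors and \emph{columns} are
defined symmetrically.

\begin{lemma}\label{lem:iso}
In $O(n)$ time we can add $O(h)$ doors so that any two points of a row or
column are joined by a shortest path of $P$ inside it.
\end{lemma}
\begin{proof}
Pockets need no change. Lift any other row $S$ to $\tP$, and let $a$ and $b$ be
its sides on the two doors. Consider each of the at most four Euclidean
shortest paths $\pi$ from an endpoint of $a$ to an endpoint of $b$, found in
linear time~\cite{GHLST}. Let $v_1,\dots,v_m$ be the vertices at which $\pi$
reverses its $x$-direction, if any, and put $\lambda=d_x(v_1,v_m)$. Let $j$ be
the largest index with $d_x(v_1,v_j)\le\lambda/2$. Add horizontal doors through
those of $v_1,v_j,v_{j+1},v_m$ that exist. Also add a door at the midpoint of
the spine.

Let $\omega$ be a shortest path between points $p,q$ of a new row
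$H\subseteq S$, and suppose it leaves $H$. After trimming its ends, we may
assume $\zeta_y(p)=\zeta_y(q)=0$. The image of $\omega$ in $\Gamma_y$ is a
simple path. So, up to reversal, $\omega$ leaves $S$ at some $p'\in a$ and
returns at some $q'\in b$. Place $p,q,p',q'$ in one lift of $S$. Since the
lifted $H$ is convex, it suffices to show that $\omega$ has length at least
$d_x(p,q)+d_y(p,q)$. Its vertical travel is at least half the spine of $S$, and
hence at least $d_y(p,q)$.

Let $\gamma$ be the geodesic of $T_x$ from $p'$ to $q'$, and let
$\hat p,\hat q$ be the points of $\gamma$ nearest to $p,q$. The horizontal
travel of $\omega$ is at least $d_x(p,\hat p)+d_x(q,\hat q)+L$, where
\[
L=d_x(\hat p,p')+|x(p')-x(q')|+d_x(q',\hat q).
\]
It remains to show $L\ge d_x(\hat p,\hat q)$. This is clear if $x$ is monotone
on $[\hat p,\hat q]$, so suppose that this interval has a reversal in its
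interior.

Extend $\gamma$ along $a$ and $b$ to the image of one of the paths $\pi$. The
two extensions are $x$-monotone, so $\gamma\supseteq[v_1,v_m]$. A chord of the
spine that precedes the chord through $v_i$ meets $\pi$ before $v_i$. Its image
in $T_x$ is $x$-monotone and cannot pass the reversal at $v_i$. So all its
points project onto $\gamma$ at or before $v_i$. The symmetric statement holds
for later chords. Therefore none of $v_1,v_j,v_{j+1},v_m$ is interior to
$[\hat p,\hat q]$, and this interval lies in $[v_1,v_j]$ or $[v_{j+1},v_m]$.
We obtain $d_x(\hat p,\hat q)\le\lambda/2$ and
$L\ge d_x(p',q')-d_x(\hat p,\hat q)\ge\lambda/2$.
\end{proof}

A \emph{cell} is the closure of a component of $P$ minus all doors. There are
$O(h^2)$ cells. Two cells are \emph{aligned} if they share their row or their
column. By Lemma~\ref{lem:iso}, a door meets a row or column in a connected
set, so each cell is aligned with $O(h)$ cells. A lifted cell is convex and
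touches at most four doors. Its boundary therefore consists of $O(1)$ door
segments and arcs of $\partial P$, and no door meets the interior of an arc. A
cell without arcs is \emph{rectangular}. The other $O(h)$ cells are
\emph{irregular}, and we call their arcs and door segments \emph{chains}.

The \emph{box} of a cell $\sigma$ is the product of the spines of its column
and row. We regard it as a rectangle, possibly degenerate, with corners
$c_1,\dots,c_4$ counterclockwise from the southwest. Retraction onto the spines
sends $s\in\sigma$ to its \emph{image} $(\xi(s),\eta(s))$ in the box. Put
\[
g_i(s)=\zeta(s)+\|(\xi(s),\eta(s))-c_i\|_1 .
\]
A rectangular cell coincides with its box, and there $g_i(s)=|sc_i|$. We
subdivide the chains into $O(n)$ \emph{edges} in total, on each of which
$\xi,\eta,\zeta$ are linear.

Let $G$ be the weighted graph formed by the corners and sides of all boxes,
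glued as follows. If two cells share a point, its image lies at a corner, or
inside a side, of both boxes. We identify these two corners or sides. The graph
has size $O(h^2)$. Let $\delta$ be its distance function.

\begin{lemma}\label{lem:dist}
For unaligned cells $\sigma,\sigma'$ and points $s\in\sigma$, $t\in\sigma'$,
\begin{equation}\label{eq:dist}
d(s,t)=\min_{i,j}\bigl(g_i(s)+\delta(c_i,c'_j)+g'_j(t)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Lift both cells, so that their boxes lie in $T_x\times T_y$. As the cells are
unaligned, the boxes have a unique nearest pair of points, and these are
corners $c_i,c'_j$. The distance of the lifted $s$ and $t$ is the distance of
these corners plus $g_i(s)+g'_j(t)$. Other pairs of corners give upper bounds.
So it suffices to show that $\delta$ is the least distance between lifted
corners.

A walk in $G$ lifts to a walk of the same length in $T_x\times T_y$, which
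proves one inequality. Conversely, follow a shortest path between interior
points of the two lifted cells. In each tree, retract the moving point onto the
union of the spines. Round it forward to the next door, or back to the
coordinate of $c'_j$ if it has passed that door. This gives a sequence of
corners from $c_i$ to $c_j'$ that is monotone in both trees. Each is a corner
of the smallest box face containing the current image, so the sequence defines
a walk in $G$ of the required length. The other corners of the two boxes are
reached along box sides.
\end{proof}

Dijkstra's algorithm gives all values of $\delta$ that involve an irregular
cell in $O(h^3\log h)$ time. A point of $\tP$ is \emph{beyond} a corner $c$ of a
lifted box if $c$ is its nearest point in that box. Every lift of a point in an
unaligned cell is beyond some corner. So is every lift of a point that lies on
both a horizontal and a vertical door. If $\sigma$ is rectangular, points of
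both kinds are therefore remote from $\sigma$.

A corner $c$ of the box of $\sigma$ is \emph{idle} if, for each corner $b$ of
the box of an unaligned cell, another corner $\bar c$ of the box of $\sigma$
satisfies $\delta(c,b)=\|c-\bar c\|_1+\delta(\bar c,b)$. Idle corners can be
recognized from $\delta$, and any one of them can be omitted
from~\eqref{eq:dist}.

\begin{lemma}\label{lem:irr}
Let $\sigma$ be an irregular cell.
\begin{enumerate}
\item[(a)] Its box has an idle corner.
\item[(b)] Both $\xi$ and $\eta$ are monotone along each chain. If neither is
constant, reflect the box so that both are nondecreasing. Then the northwest or
the southeast corner is idle.
\item[(c)] For $s$ in an unaligned cell, $d(s,\cdot)$ attains its maximum over
$\sigma$ on a chain.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a lift of $\sigma$. By the description of $\delta$ in the last proof, a
corner with no point beyond it is idle.

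(a) This is trivial for a degenerate box. Otherwise, suppose there is a point
beyond every corner. By Lemma~\ref{lem:four}, both doors of the row meet both
doors of the column. They enclose a rectangle in $\tP$. The lifted row and
column have a convex intersection, so this rectangle is $\sigma$, a
contradiction.

(b) On a door segment one coordinate is constant and the other is monotone.
Suppose $\eta$ is not monotone on an arc. Then a subarc joins the two endpoints
of a generic chord of the spine, and the two curves enclose one whole side of
that chord. This side contains a door, whose endpoints must lie on the subarc.
That is impossible. The same argument applies to $\xi$.

Now suppose both coordinates are nondecreasing and nonconstant on an arc, and
there are points beyond the northwest and southeast corners. Take generic
values of $\eta$ and $\xi$ attained on the arc, with chords $e$ and $e'$. Apply
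Lemma~\ref{lem:four} to the two points and the two ends of the arc. It shows
that $e$ and $e'$ cross. Together with the subarc between them, they enclose
one of the four parts into which they cut $\tP$. By monotonicity it is the
northwest or southeast part, so it meets a door of the column. This door avoids
$e'$ and meets $e$ at most once. It therefore ends on the subarc, again a
contradiction.

(c) Omit an idle corner $c_j$, and choose a maximizer $t$ with $g_j(t)$
smallest. Suppose $t$ is interior to $\sigma$. A small axis-parallel move that
increases $\zeta$ would increase every $g_i$, so there is none. Hence $\zeta=0$
near $t$, and $(\xi,\eta)$ is a local isometry. A small diagonal move in the
direction of $c_j$ now decreases $g_j$ and no other $g_i$. This contradicts the
choice of $t$.
\end{proof}

\begin{corollary}\label{cor:three}
Each chain carries functions $f_1,f_2,f_3$, linear on its edges, such that
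$f_1-f_2$ and $f_2-f_3$ are nondecreasing. On the chain, the four functions
$g_i$ in~\eqref{eq:dist} can be replaced by these three, with constants (possibly
infinite) computed in $O(1)$ time.
\end{corollary}
\begin{proof}
Reflect so that $\xi$ and $\eta$ are nondecreasing. Put $f_1=\xi+\eta+\zeta$,
$f_2=\pm(\xi-\eta)+\zeta$, and $f_3=-\xi-\eta+\zeta$. If a coordinate is
constant, each $g_i$ is $f_1$ or $f_3$ plus a constant. Otherwise choose the
sign that omits the idle corner of Lemma~\ref{lem:irr}(b).
\end{proof}

\subsection{Farthest neighbors of a rectangular cell}

There can be $\Theta(h^4)$ pairs of rectangular cells. The following theorem
lets us avoid examining them all.

\begin{theorem}\label{thm:list}
In $O(n+h^3\log h\log n)$ time we can compute, for every rectangular cell
$\sigma$, a list $\mathcal L(\sigma)$ of $O(h+k_\sigma)$ rectangles, where
$\sum_\sigma k_\sigma=O(h^2)$, with the following properties.
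\begin{enumerate}
\item[(a)] Each listed rectangle is a union of cells unaligned with $\sigma$,
and the corners of $\sigma$ are remote from it.
\item[(b)] Every $s\in\sigma$ has a farthest neighbor in a listed rectangle, in
an irregular cell, or in a cell aligned with $\sigma$.
\end{enumerate}
\end{theorem}

The rest of this section proves the theorem. Fix $\sigma$ and put
$d_i=d(c_i,\cdot)$. Let $Z$ be the union of the rectangular cells unaligned
with $\sigma$. For $s\in\sigma$ and $t\in Z$ we have
$d(s,t)=\min_i(|sc_i|+d_i(t))$. We use the following \emph{exchange rule},
which holds because $d_i$ is $1$-Lipschitz. If $d_i$ drops by half the
perimeter between opposite corners of a rectangle, then it decreases at unit
rate along both boundary paths between them.

The corners and sides of the cells of $Z$ form a grid. A grid vertex is
\emph{inner} if four cells of $Z$ surround it, and \emph{outer} otherwise.
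There are $O(h)$ outer vertices. For an inner vertex $z$, let
$D_i(z)\subseteq\{\dN,\dE,\dS,\dW\}$ be the set of directions in which $d_i$
decreases from $z$. Since $c_i$ is remote from every rectangular cell, this set
is nonempty and the decrease continues to the next vertex.

Suppose $D_i(z)$ contains $\dS$ but neither $\dE$ nor $\dW$. If the southern
neighbor $z'$ is inner, the exchange rule gives $D_i(z')=\{\dS\}$. So in a
maximal vertical run of inner vertices, the vertices with this property form a
prefix from the south. We call this prefix a \emph{valley} of $d_i$ with
direction $\dS$. All its vertices except possibly the last have $D_i=\{\dS\}$.
Valleys with the other three directions are defined likewise. There are $O(h)$
valleys, and each is found by binary search using Fact~\ref{fact:oracle}.

A grid edge is a \emph{wall} if it is incident to an outer vertex, or if it is
incident to a vertex of a valley and parallel to that valley. A vertex is
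\emph{special} if it is outer, is last in a valley, or ends a maximal straight
segment of walls. There are $O(h)$ special vertices. From each special inner
vertex, cut upward and downward to the first horizontal wall. No reflex angle
remains, so the walls and cuts divide $Z$ into rectangles, called \emph{tiles}.
We do not construct all tiles. Those containing a given vertex are found in
$O(\log h)$ time by axis-parallel ray shooting among the $O(h)$ segments.

\begin{lemma}\label{lem:tile}
Every $c_i$ is remote from every tile.
\end{lemma}
\begin{proof}
Let $t$ lie on a vertical edge that is not a wall. For one endpoint $z$ of the
edge, $d_i(t)=d_i(z)+|zt|$. The set $D_i(z)$ contains $\dE$ or $\dW$, and by
the exchange rule $d_i$ also decreases from $t$ in that direction. So $d_i$ has
no convex break at $t$ along the horizontal line. Horizontal edges are
symmetric. Thus $d_i$ is concave on every axis-parallel segment in a tile.
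\end{proof}

An inner vertex $z$ is a \emph{tripod} of $\sigma$ if two of the sets $D_i(z)$
are singletons with perpendicular directions and another contains a third
direction. Let $k_\sigma$ be the number of tripods. The list
$\mathcal L(\sigma)$ consists of the tiles that contain a special vertex or a
tripod. The other tiles are \emph{quiet}.

\begin{lemma}\label{lem:quiet}
The list $\mathcal L(\sigma)$ has property (b).
\end{lemma}
\begin{proof}
Let $R$ be a quiet tile. A tile adjacent to a cut contains the special vertex
where the cut starts, so the sides of $R$ consist of walls. A valley that meets
a side and is parallel to it contains the whole side and does not end there.
Thus every side lies in a valley. As the corners are not tripods, each side has
a well-defined direction, and at a corner every $D_i$ is contained in the two
directions of the incident sides. Call a corner an \emph{exit} if one of these
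two directions leads away from $R$.

We claim that some corner is not an exit. Otherwise the directions run around
$R$. Say the left, bottom, right, and top sides have directions
$\dS,\dE,\dN,\dW$. Let the left side lie in a valley of $d_i$. Suppose
$\dW\in D_i$ at the northeast corner. Then $d_i$ decreases along the whole top
side and then the left side. The exchange rule puts $\dS$ in $D_i$ at the
northeast corner, which is excluded. So $D_i=\{\dN\}$ there, and the right side
also lies in a valley of $d_i$. Likewise, the top and bottom sides lie in
valleys of one function $d_j$. Between the ends of a vertical side, $d_i$
changes by the full length and $d_j$ by strictly less. On a horizontal side the
roles are reversed. Hence $d_i-d_j$ is strictly smaller at the southwest and
northeast corners than at the other two. This contradicts Lemma~\ref{lem:alt}.

Now suppose (b) fails for $s$. Then every farthest neighbor of $s$ is
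surrounded by quiet tiles. Take one, in a tile $R$ whose southeast corner, say,
is not an exit. The bottom side has direction $\dW$ and the right side has
direction $\dN$. Each $d_i$ decreases from the southeast corner along a side of
$R$, so this corner can be omitted from the formula for $d_i$ on $R$. Moving
diagonally southeast therefore does not decrease any $d_i$. We reach a farthest
neighbor $t$ on the bottom or right side; by symmetry, say the bottom.

In each of the four directions, some $d_i$ decreases from $t$. So $t$ is not a
corner. Let $R'$ be the tile below $t$. It shares the whole side with $R$,
because walls cross at the corners of quiet tiles. Its top side has direction
$\dW$ and its right side has direction $\dN$. Some $d_i$ decreases southward
from $t$, so $d_i(t)=d_i(z)+|zt|$ for a lower corner $z$ of $R'$. The vertical
side of $R'$ at $z$ then has direction $\dS$, and must be the left side. By the
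claim, the bottom side of $R'$ has direction $\dW$. So the southeast corner of
$R'$ is not an exit either. The diagonal motion thus continues through new
tiles forever, which is absurd.
\end{proof}

\begin{lemma}\label{lem:tripod}
A vertex $z$ is a tripod of at most eight cells. After $O(h^3)$ preprocessing
common to all vertices, these cells can be found in $O(h\log h\log n)$ time.
\end{lemma}
\begin{proof}
For $p\ne z$, let $D(p)$ be the set of axis directions in which a shortest path
from $z$ to $p$ can start. Then $D(c_i)=D_i(z)$. Fix one of the eight ordered
pairs $(X,Y)$ of perpendicular directions. Give $p$ color $1$ if $X\in D(p)$,
color $2$ if $X\notin D(p)$ and $Y\in D(p)$, and color $3$ otherwise. If $z$ is
a tripod of $\sigma$, then for some pair the corners of $\sigma$ show all three
colors. We show that at most one rectangular cell not incident to $z$ does so.

Any two corners $a,b$ of rectangular cells are joined by a shortest path that
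avoids the interiors of all such cells. Indeed, if a shortest path enters one,
remoteness lets us reroute it along that cell's boundary between two corners.
The portions before and after are shorter than $d(a,b)$, so induction on the
distance applies.

Join $z$ to each corner of a three-colored cell by such a path. Start along $X$
for color $1$, along $Y$ for color $2$, and along one of the other two
directions for color $3$. A point $p$ on the path to $c$ has
$D(p)\subseteq D(c)$, so it has the color of $c$. Delete a small open disk
around $z$, and connect the two starting directions of color $3$ by a quarter
of its boundary. We obtain three disjoint connected sets, each touching the
disk and every three-colored cell. Two such cells would give a $K_{3,3}$ minor
in the plane. Moreover, the repeated color of such a cell cannot be on opposite
corners. Its set and the diagonal would then separate the other two corners,
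which are connected through the disk.

Give a directed side the weight in $\{-1,0,1\}$ congruent to its color
difference modulo $3$. The weights around a cell sum to $\pm3$ if it is
three-colored and to $0$ otherwise. Sort the rectangular cells by the heights
of their bottom sides. The union of any prefix has $O(h)$ boundary sides. Each
of them either has a rectangular cell on only one side, or belongs to one of
the $O(h)$ cells that meet the line through the bottom of the last cell. We
store these boundaries for all prefixes. To test whether a prefix contains the
three-colored cell, color $z$ arbitrarily, sum the weights around the boundary,
and subtract the sums of the prefix cells incident to $z$. Binary search finds
the cell with $O(h\log h)$ distance queries.
\end{proof}

Theorem~\ref{thm:list} follows from Lemmas~\ref{lem:tile}--\ref{lem:tripod}.

\section{The $L_1$ Geodesic Diameter}

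With Theorem~\ref{thm:list} available, the remaining work concerns pairs with a
point on a chain.

\begin{lemma}\label{lem:cc}
Given two chains of unaligned cells with $m$ edges in total, a farthest pair
between them can be found in $O(m)$ time.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:three}, $d(s,t)$ is the minimum of at most nine terms
$f_k(s)+f'_l(t)+C_{kl}$. The difference of two terms has the form
$\varphi(s)-\psi(t)$ with $\varphi$ and $\psi$ monotone. It takes both signs on
only $O(m)$ pairs of edges, and merging the two sorted lists of vertex values
finds these pairs. We solve a linear program of constant size for each.

On any other pair of edges, $d$ is linear and is maximized at two vertices. For
a vertex $s$, the comparisons split the vertices of the second chain into
$O(1)$ intervals, each with a fixed smallest term. Their boundaries move
monotonically with $s$ and are tracked in $O(m)$ total time. Each interval
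requires one range maximum query on some $f_l'$. This takes constant time after
linear preprocessing~\cite{BF}.
\end{proof}

\begin{lemma}\label{lem:rc}
In $O((n+h^3)\log^2h)$ time we can find a farthest pair $(s,t)$ among those
with $s$ in a rectangular cell and $t$ on a chain of a cell unaligned with it.
\end{lemma}
\begin{proof}
For $\sigma=[0,a]\times[0,b]$ and $d_i=d(c_i,t)$, we have
\[
\max_{s\in\sigma}d(s,t)=\tfrac12\bigl(a+b+\min\{d_1+d_3,\ d_2+d_4\}\bigr).
\]
Averaging the routes through opposite corners gives the upper bound. Both pairs
of routes are balanced at
\[
s=\tfrac14\,(2a+d_2-d_1+d_3-d_4,\ \ 2b+d_4-d_1+d_3-d_2),
\]
which lies in $\sigma$ by the triangle inequality.

So each cell asks each chain for the maximum of a minimum of six terms
$f_k+f_l+C_{kl}$, $k\le l$. All differences of terms are monotone, except
between $f_1+f_3$ and $2f_2$. Binary search therefore splits the chain into
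$O(1)$ parts, on each of which the objective is one term or the minimum of
these two.

Cut the chains into $O(h+n/h^2)$ blocks of at most $h^2$ edges, and build a
balanced binary tree on each block. A node stores the maximum of each $f_k+f_l$
on its subchain. It also stores the boundary of the planar region dominated by
the curve $(f_1+f_3,2f_2)$. For $m$ edges this is an upper envelope of $O(m)$
segments, computable in $O(m\log m)$ time~\cite{Her}. Binary search on it
maximizes the minimum of the two exceptional terms. The preprocessing takes
$O(n\log^2h)$ time, and each of the $O(h^2)$ queries to a block takes
$O(\log^2h)$ time.
\end{proof}

We now assemble the algorithm. Apply Fact~\ref{fact:simple} to the closure of
every row and column. By Lemma~\ref{lem:iso}, this covers all pairs in aligned
cells in $O(n)$ time. For unaligned cells, Lemma~\ref{lem:irr}(c) moves any
endpoint in an irregular cell onto a chain. Lemma~\ref{lem:cc} handles all
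pairs of chains in $O(nh)$ time, and Lemma~\ref{lem:rc} handles a chain and a
rectangular cell.

If none of these cases contains a diametral pair, Theorem~\ref{thm:list} places
one in $\sigma\times R$ for some $R\in\mathcal L(\sigma)$. There $d$ is the
minimum of sixteen linear functions, so $O(h^3)$ linear programs of constant
size finish the task. Finally, $h^3\log h\log n$ is $O(nh)$ if $n\ge h^4$, and
$O(h^3\log^2h)$ otherwise.

\begin{theorem}\label{thm:diam}
For a polygonal domain with $n$ vertices and $h$ holes, the $L_1$ geodesic
diameter and a diametral pair can be found in $O(nh+h^3\log^2h)$ time.
\end{theorem}

\section{The $L_1$ Geodesic Center}\label{sec:center}

By Lemma~\ref{lem:core}, it suffices to minimize $\far$ over the core points of
each cell. Fix a cell $\sigma$ with box $B$. Let $w_i$ be the linear function
that equals $\|p-c_i\|_1$ for $p\in B$. In the coordinates $u=\xi+\eta$ and
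$v=\eta-\xi$, these functions are $u,v,-u,-v$ up to constants. For $t$ in an
unaligned cell, put
\[
d_i(t)=\min_j\bigl(\delta(c_i,c'_j)+g'_j(t)\bigr),\qquad
E_t(p)=\min_i\bigl(w_i(p)+d_i(t)\bigr).
\]
The \emph{items} of $\sigma$ are the chain edges of unaligned cells and certain
rectangles. The rectangles are those of $\mathcal L(\sigma)$ if $\sigma$ is
rectangular, and all unaligned rectangular cells otherwise. For an item $a$,
the function $E_a=\max_{t\in a}E_t$ is concave and has $O(1)$ linear pieces.

Let $A(p)$ be the largest distance in $T_x\times T_y$ from $p$ to a vertex of
the lifted row or column of $\sigma$. It has the form $\max_i(w_i(p)+M_i)$, and
a traversal of the trapezoidal decompositions gives the constants $M_i$ in
$O(n)$ time. By Fact~\ref{fact:simple}, Lemmas~\ref{lem:iso}--\ref{lem:irr},
and Theorem~\ref{thm:list}, a core point $s\in\sigma$ with image $p$ satisfies
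\begin{equation}\label{eq:far}
\far(s)=\max\{A(p),\ \max_aE_a(p)\}.
\end{equation}

If $\sigma$ is rectangular, every $p\in B$ is such an image. Suppose $\sigma$
is irregular. For each of the four quadrant types, consider the points $p$
whose closed quadrant contains no image of a chain point of $\sigma$. They form
an open region bounded by a monotone polygonal curve, which we call a
\emph{staircase}. Merging $O(1)$ monotone chains gives it in $O(n)$ time. The
region is a union of \emph{blockers}, each the Minkowski sum of a staircase
edge and the open quadrant.

\begin{lemma}\label{lem:omega}
A point $p\in B$ is the image of a core point of $\sigma$ if and only if it
lies in no blocker.
\end{lemma}
\begin{proof}
Along the horizontal chord of $\sigma$ through a core point, $\eta$ is constant
and $\xi$ is monotone. Its two endpoints therefore serve all four closed
quadrants. Conversely, suppose every closed quadrant at $p$ contains an image.
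By Lemma~\ref{lem:four}, applied in $\sigma$, the two chords given by the
coordinates of $p$ meet in $\sigma$.
\end{proof}

\subsection{Forbidden regions}

Fix a value $r$. The set $R(t)=\{p:E_t(p)>r\}$ is an open rectangle in the
coordinates $u,v$, possibly empty. An item $a$ \emph{forbids} the set
$\{E_a>r\}=\bigcup_{t\in a}R(t)$, and a blocker forbids itself.

We divide the items and blockers into \emph{groups}. The edges of a chain form
a group, and so do the blockers of a staircase. If $\sigma$ is rectangular,
each rectangle is a group by itself. If $\sigma$ is irregular, all rectangles
form one group, and we put $k_\sigma=0$. There are $O(h+k_\sigma)$ groups.
Subsets of chains and staircases are always kept in order.

A \emph{hill} is the part of a constant-size convex polygon $C\subseteq B$ that
lies strictly on one side of the graph of a piecewise linear function of $u$ or
of $v$. Jumps and infinite values are allowed, and jump segments count as edges
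of the graph.

\begin{lemma}\label{lem:hill}
The part of $B$ forbidden by any $m$ members of a group is a union of $O(1)$
hills of size $O(m)$, computable in $O(m\log h)$ time.
\end{lemma}
\begin{proof}
This is immediate for blockers and for a single rectangle. Consider the
rectangles of an irregular $\sigma$, and omit an idle corner from $E_t$. Each
rectangle then forbids a convex polygon that is closed under diagonal motion in
the direction of that corner. This polygon is the projection of a polyhedron
with $O(1)$ inequalities and coefficients in $\{0,\pm1\}$, so its slopes come
from a fixed finite set. We sweep to find the envelope for each slope and merge
the results. This gives one hill of size $O(m)$ in $O(m\log m)$ time, and here
$m=O(h^2)$.

Now consider edges of a chain. By Corollary~\ref{cor:three}, the chain splits
into $O(1)$ parts on which each $d_i$ is a fixed $f_k$ plus a constant. Fix a
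part. Divide $B$ into $O(1)$ convex polygons $C$ such that, on each $C$, one of
the conditions $w_i+d_i>r$ involving a given $f_k$ implies the others. If some
$f_k$ occurs in no condition, give it a vacuous one with an unused $w_i$. We
now have three conditions with distinct $w_i$, two of which are opposite. After
renaming the axes, shifting the $f_k$, and possibly reversing the chain, they
read
\[
\text{(I)}\quad -f_3(t)<u<f_1(t),\ \ v<f_2(t),
\qquad\text{or}\qquad
\text{(II)}\quad -f_2(t)<u<f_1(t),\ \ v<f_3(t).
\]

Discard $t$ if an earlier point of the given edges has larger $f_1$, or a later
one has larger $f_3$. By the monotone differences, that point exceeds $t$ in
all three functions, so the forbidden set does not change. Two scans do this
and leave at most one subsegment of each edge. Afterwards $f_1$ is
nondecreasing and $f_3$ is nonincreasing.

In case (I), the points $t$ admissible for $u$ form a window whose two ends
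advance with $u$. The height of the hill is the supremum of $f_2$ on the
window. Between consecutive events at which an end passes a vertex, this is the
maximum of two linear functions and the largest vertex value in the window. A
double-ended queue maintains the latter in $O(m)$ total time.

In case (II), each edge is admissible for an interval of values $u$, and the
height at $u$ comes from the first such edge. The right ends of the nonempty
intervals are nondecreasing. Process the edges in order, and keep the uncovered
intervals of the $u$-axis on a stack. Each edge fills some intervals at the top
of the stack and creates $O(1)$ new ones. Thus time and size are $O(m)$.
\end{proof}

A graph over $u$ and a graph over $v$ can in general cross quadratically often.
The planarity of $P$ excludes this for our hills.

\begin{lemma}\label{lem:cross}
The boundaries of two hills from Lemma~\ref{lem:hill} with total size $m$ cross
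$O(m)$ times.
\end{lemma}
\begin{proof}
It suffices to count transversal crossings between the interiors of edges,
inside the intersection $C$ of the two convex polygons. The bound is clear if
one hill has constant size, or if both boundaries are monotone along a common
axis within $C$.

Suppose $\sigma$ is irregular. For any idle corner, every hill of items is
closed within $C$ under diagonal motion in the direction of that corner. So any
two such hills have a common axis. Two staircases also have one, namely $\xi$.
Finally, consider a staircase, say the northeast one. It has constant size
unless some chain has $\xi$ nondecreasing and $\eta$ nonincreasing, both
nonconstant. In that case the northeast or southwest corner is idle by
Lemma~\ref{lem:irr}(b). Then the staircase shares an axis with every hill of
items.

Suppose $\sigma$ is rectangular. Up to symmetry, the remaining case is a chain
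hill $F$ below a graph $\Phi$ over $u$ and a chain hill $F'$ left of a graph
$\Phi'$ over $v$. Here we draw the $u$-axis horizontally. Every crossing is an
end of a maximal open subsegment of an edge of $\Phi'$ inside $F$. Call such a
subsegment a \emph{bridge} if both its ends are crossings. All but $O(m)$ of
the subsegments are bridges. Bridges lie below $\Phi$ and do not cross each
other. So the pairs of edges of $\Phi$ that they join form an outerplanar
graph, and there are $O(m)$ such pairs. We show that no pair $e,e'$ is joined
by three bridges.

Otherwise, order the bridges $b_1,b_2,b_3$ from bottom to top. Their ranges of
$v$ overlap at most in endpoints, because $\Phi'$ is a graph over $v$. The
quadrilateral bounded by $e,b_1,e',b_3$ has its interior in $F$. Say $e$ is its
left side. As $F$ is closed downward, $e$ is rising or vertical and $e'$ is
falling or vertical. Hence a vertical segment $J$ joins an interior point of
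$b_3$ to an interior point of $b_1$. Its top lies in one of the rectangles
$R(t)$ forming $F$. By (I) and (II), this rectangle contains all of $J$. Both
ends of $J$ are outside $F'$.

The edge containing $b_2$ continues beyond $e'$. Take a point of $F'$ just to
the right of $e'$ and very close to this crossing. A rectangle $R(t')$ of $F'$
contains it and all points of $C$ to its left. These include an interior point
of $J$ and a point on each of $e$ and $e'$, and the last two are outside $F$.
So $R(t')$ extends strictly past $R(t)$ on the left and right, while $R(t)$
extends strictly past $R(t')$ above and below. The signs of $d_i(t)-d_i(t')$
then alternate around $\sigma$, contrary to Lemma~\ref{lem:alt}.
\end{proof}

\subsection{Computing a center}

An \emph{instance} consists of a triangle $T\subseteq B$, possibly degenerate,
a linear function $\ell$, and a set $S$ of $m$ items and blockers. Its
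\emph{value} is the minimum of
\[
\max\{\ell(p),\ A(p),\ \max_{\text{items }a\in S}E_a(p)\}
\]
over the points $p\in T$ outside the blockers of $S$, or $+\infty$ if there are
none. By~\eqref{eq:far} and Lemma~\ref{lem:omega}, the problem for $\sigma$
consists of two instances with $\ell=0$. Put $D(m)=m(h+k_\sigma)\log h$.

\begin{lemma}\label{lem:decide}
In $O(D(m))$ time we can decide whether the value is at most $r$, and if so
find a witness. The same bound holds for deciding whether it is less than $r$.
\end{lemma}
\begin{proof}
Compute the hills of all groups. We seek a point of the convex polygon
$T\cap\{\ell\le r\}\cap\{A\le r\}$ that lies in no hill. These points form a
compact set. If it is nonempty, it meets the boundary of the polygon or of a
hill.

Two connected planar subdivisions with $m'$ edges and $k$ crossings can be
overlaid in $O(m'+k)$ time~\cite{FH}. Apply this to every pair of hills,
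clipped to their common convex polygon and including its boundary. By
Lemma~\ref{lem:cross}, the total time is $O(m(h+k_\sigma))$. For each boundary
to be tested, we obtain one sorted list of covered portions per hill. Merging
these lists costs a further factor $O(\log h)$ and reveals any uncovered point.
For the strict version, replace $r$ by $r$ minus an infinitesimal.
\end{proof}

To optimize we use the following result of Chan~\cite{Chan}. Suppose that in
$O(D(m))$ time one can decide whether the value of an instance is less than a
given number, and can also produce $O(1)$ instances of size at most
$\lceil m/2\rceil$ whose least value equals its value. If $D(m)/m^\varepsilon$
is increasing for some $\varepsilon>0$, then the value can be computed in
$O(D(m))$ expected time.

\begin{lemma}\label{lem:split}
Such smaller instances can be produced in $O(m)$ time.
\end{lemma}
\begin{proof}
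Associate with an item $a$ the open polyhedron
$\{(p,r):r<E_a(p)\}\subset\mathbb R^3$, and with a blocker its vertical prism.
These polyhedra have $O(m)$ facet planes. In $O(m)$ time, cover space by $O(1)$
relatively open simplices of various dimensions, each crossed by at most $m/2$
of the planes~\cite{Cha}. Discard every simplex contained in one of the
polyhedra.

Intersect the closure of each remaining simplex with
$\{p\in T,\ r\ge\ell(p)\}$, and triangulate the lower boundary of the result.
Each triangle is the graph of a linear function $\ell'$ over some $T'$. It
gives the instance $(T',\ell',S')$, where $S'$ consists of the members with a
facet plane crossing the simplex.

The polyhedra of the omitted members avoid the closed simplex. So on $T'$ the
omitted blockers are absent, and $\ell'$ bounds $\ell$ and every omitted $E_a$
from above. No new value is therefore smaller than the old one. An optimal
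point $(p,r)$ of the old instance lies in a simplex that was kept, and the
triangle beneath it gives value at most $r$.
\end{proof}

A rectangular cell has $m=O(n+k_\sigma)$. Since $\sum k_\sigma=O(h^2)$, we have
$\sum k_\sigma^2=O(h^4)$. The rectangular cells thus take expected time
\[
\sum_\sigma O\bigl((n+k_\sigma)(h+k_\sigma)\log h\bigr)
=O\bigl((nh^3+h^4)\log h\bigr).
\]
Each of the $O(h)$ irregular cells has $m=O(n+h^2)$, for a total of
$O((nh^2+h^4)\log h)$. As $h\le n$, these terms and all preprocessing are
$O(nh^3\log h)$. The least value found is $\rad(P)$. Lemma~\ref{lem:decide}
gives a witness $p$, and the two chords specified by $p$ meet in a center.

\begin{theorem}\label{thm:center}
For a polygonal domain with $n$ vertices and $h$ holes, the $L_1$ geodesic
radius and a center can be found in $O(nh^3\log h)$ expected time.
\end{theorem}

\section{Domains with Many Holes}

One would like linear time with no restriction on $h$. We give an obstacle to
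this for the diameter. In the 3SUM problem we are given sets $X,Y,Y'$ of $N$
integers in $[-U,U]$, and ask whether $x=y+y'$ for some $x\in X$, $y\in Y$,
$y'\in Y'$.

\begin{theorem}\label{thm:hard}
3SUM reduces in $O(N\log N)$ time to computing the $L_1$ geodesic diameter of a
domain with $O(N)$ vertices and integer coordinates of $O(\log(NU))$ bits.
\end{theorem}
\begin{proof}
Let $a(\cdot),b(\cdot),b'(\cdot)$ be the distances on the real line to
$X,Y,Y'$. Take two square rooms, $[-5U,5U]^2$ with coordinates $(x,y)$ and
$[-2U,2U]^2$ with coordinates $(x',y')$. Number the bottom, top, left, and
right sides of each room $1,2,3,4$. On the two rooms define
\begin{align*}
\varphi_{1,2}&=\pm y-a(x), & \varphi_{3,4}&=\pm x-b(y),\\
\psi_{1,2}&=\pm(x'+y'), & \psi_{3,4}&=\pm x'-b'(y').
\end{align*}
Let $\Lambda$ be a large constant multiple of $U$. Add four hubs, joined in the
cyclic order $1,3,2,4$ by a ring of wires of length $\Lambda/10$. Join hub $k$
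to each local minimum $z$ of $\varphi_k$ on side $k$ of the first room by a
wire of length $\Lambda+\varphi_k(z)$. Do the same in the second room with
$\psi_k$. Through these wires, hub $k$ is at distance $\Lambda+\varphi_k$ and
$\Lambda+\psi_k$ from the points of the two rooms.

For $s$ in the first room and $t$ in the second, a shortest path uses exactly
two wires. With $S_k=\varphi_k(s)+\psi_k(t)$, we get
\[
d(s,t)-2\Lambda=\min_kS_k
=-\max\{a(x)+|y+y'+x'|,\ \ b(y)+b'(y')+|x+x'|\}.
\]
If 3SUM has a solution, the largest value of this expression is $0$. Otherwise
the two terms in the maximum sum to at least $1$, and the expression is at most
$-1/2$.

We check that all other pairs are at distance at most $2\Lambda-1/2$. Two
points in the union of one room, its wires, and the ring lie on a closed walk
of length at most $2.8\Lambda+O(U)$. So let $s$ belong to the first room or its
wires, and $t$ to the second room or its wires. Extend $\varphi_k$ and $\psi_k$
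outward along the wires, with slope $-1$ on wires to hub $k$ and slope $+1$ on
the others. Then $d(s,t)\le2\Lambda+\min_kS_k$. Call wires to hubs $1,2$
\emph{red} and wires to hubs $3,4$ \emph{blue}. The following cases are
exhaustive.
\begin{itemize}
\item If $s$ is on a red wire and $t$ is not on a blue one, then
$S_1+S_2\le-1$, since $a\ge1/2$ where the wire of $s$ is attached.
\item If neither point is on a red wire and one is on a blue wire, then
$S_3+S_4\le-1$ for the same reason.
\item If $s$ is in the room and $t$ is on a red wire to hub $k$, then
$2S_k+S_3+S_4\le2U-8U$, since $b(y)\ge|y|-U$.
\item If $s$ and $t$ are on wires of different colors, to hubs $k$ and $l$,
then $\varphi_k+\varphi_l\le-8U$ at $s$ and $\psi_k+\psi_l\le6U$ at $t$.
\end{itemize}
In each case $\min_kS_k\le-1/2$.

The rooms and hubs form an octahedral graph. Take a fixed rectilinear plane
drawing of it at scale $U$, with one room mirrored, and replace its edges by
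bundles of parallel wires. Each wire has $O(1)$ bends and length $\Theta(U)$.
A constant number of narrow folds brings it to its prescribed length. Make the
hubs tiny squares, thicken the wires slightly, and apply a tiny shear to get
general position. Widths that are inverse polynomial in $NU$ change the
diameter by less than $1/8$. Scaling gives integer coordinates.
\end{proof}

Since 3SUM is now known to be solvable in truly subquadratic time~\cite{AV},
this does not suggest a quadratic lower bound. However, triangle detection in a
graph with $N$ edges reduces directly to 3SUM. Let $K$ exceed twice the largest
vertex number. For each ordered edge $(i,j)$, put $i+jK^2$ in $X$, $i+jK$ in
$Y$, and $jK^2-iK$ in $Y'$. Solutions correspond exactly to triangles. So a
near-linear word-RAM algorithm for the diameter with unrestricted $h$ would
detect triangles in time near-linear in the number of edges.

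\section{Concluding Remarks}

The linear bound of~\cite{BKOW} survives any fixed number of holes, although
the convexity and Helly properties behind it do not. For unrestricted $h$, the
worst-case bounds drop from $O(n^4)$ to $O(n^3\log^2n)$ for the diameter, and
from $O(n^6\alpha(n))$ to $O(n^4\log n)$ for a center.

We have not shown that the exponents of $h$ are optimal, and
Theorem~\ref{thm:hard} leaves a wide gap. In particular, we do not know whether
$O(n)+h^{O(1)}$ time is possible. Our center algorithm is randomized and
returns one center, whereas that of~\cite{BKOW} is deterministic and returns
all of them. It remains open whether these two features can be kept in linear
time when there are holes.

\end{document}
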